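\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers]{natbib}
\usepackage{typearea}
\typearea{12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{{\rm E}}
\newcommand{\BEM}{\hat{\theta}_{\rm BEM}}

\begin{document}

\title{A short proof of adaptive minimaxity\\ for blockwise singular value shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsuda showed that the blockwise Efron--Morris estimator attains the exact asymptotic minimax risk on every multivariate Sobolev ellipsoid under the matching quadratic loss.
We give a short, self-contained proof of this theorem, including the minimax lower bound and its constant.
First, we read each column of the Efron--Morris estimator as a James--Stein estimator, which gives the oracle inequality with the sharp constant conjectured by Matsuda.
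Next, we obtain the lower bound from the unimodality of the normal density and Chebyshev's inequality.
Then, a Riemann sum gives the matching upper bound.
One further lemma extends the theorem to arbitrary pairs of loss and ellipsoid matrices.
\end{abstract}

\section{Introduction}
Let the data be the $p$-dimensional vectors
\begin{align*}
	y_i = \theta_i + \varepsilon \xi_i, \quad i=1,2,\dots,
\end{align*}
with noise level $\varepsilon>0$ and independent errors $\xi_i \sim {\rm N}_p(0,I_p)$.
Each $p \times p$ positive definite matrix $Q$ defines a risk
\begin{align*}
	R_Q(\theta,\hat{\theta}) = \E_{\theta} \sum_{i=1}^{\infty} (\hat{\theta}_i-\theta_i)^{\top} Q (\hat{\theta}_i-\theta_i).
\end{align*}
We call an estimator asymptotically minimax on a set $\Theta$ when its maximum risk on $\Theta$, divided by the infimum of that quantity over all estimators, tends to one as $\varepsilon \to 0$.
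The goal of adaptation is to achieve this with one estimator for many choices of $\Theta$ and $Q$.

For $p=1$, Pinsker \cite{Pinsker} found the exact asymptotics of the minimax risk on Sobolev ellipsoids, and blockwise shrinkage attains it adaptively \cite{Efromovich,Tsybakov}.
For general $p$, Matsuda \cite[Theorem~6.1]{Matsuda} proved that the blockwise Efron--Morris estimator adapts to both the smoothness and $Q$.
His proof, the only one we know, has three parts.
An oracle inequality is deduced from a matrix risk formula \cite{MS} and the operator convexity of the inverse.
A multivariate Pinsker theorem is proved along the classical lines \cite[Chapter~3]{Tsybakov}: a calibration equation is solved asymptotically, estimators are projected onto the ellipsoid, and the Bayes risk incurred outside the ellipsoid is controlled by an exponential inequality and a fourth moment bound.
The two results are then linked through the class of monotone linear estimators.
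As he notes, the second part can also be reduced to the general scalar Pinsker theorem, for which an alternative proof uses the van Trees inequality \cite{Belitser}.

In this study, we prove Matsuda's theorem without any of these steps, and without quoting any form of Pinsker's theorem.
There are three simplifications.
(1) Given the other columns, a column of the Efron--Morris estimator is the James--Stein estimator that shrinks towards their span, so the scalar oracle inequality suffices.
(2) We bound the tail probabilities of each coordinate error from below. The prior mass outside the ellipsoid then only needs to tend to zero, at any rate.
(3) We evaluate Pinsker's weight at the left end of each block. The bias is then bounded at once, and the variance is a Riemann sum.
The argument also settles two questions left open in \cite{Matsuda}: the sharp constant in the oracle inequality, and adaptation when the matrices of the loss and the ellipsoid differ.

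The ingredients are classical.
The identity behind (1) is the residual formula of partitioned least squares, and shrinkage towards a subspace is standard \cite{Lehmann}.
The weights and the Gaussian prior are Pinsker's, in the matrix form of \cite{Matsuda} and with the continuous rescaling familiar for $p=1$ \cite{Nussbaum}.
Step (2) uses the one-dimensional case of Anderson's inequality \cite{Anderson}, in the manner of local asymptotic minimax theory.
The closest results that we know are those of Tsybakov \cite{Tsybakov97}, who treated Pinsker's problem under nonquadratic losses, and of Pathak, Wainwright and Xiao \cite{Pathak}, in whose lower bound the escaping prior mass also enters only through a factor.

Section~\ref{sec_pre} fixes the definitions.
Sections~\ref{sec_em}, \ref{sec_lower} and \ref{sec_upper} carry out (1), (2) and (3), which completes the proof.
Section~\ref{sec_general} gives the extension, and Section~\ref{sec_concl} concludes.

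All limits are taken as $\varepsilon \to 0$ unless stated otherwise, and $a \sim b$ between numbers means $a/b \to 1$.
The symbols $\preceq$ and $\prec$ denote the L\"owner order, and $S_+$ is the symmetric matrix $S$ with its negative eigenvalues replaced by zero.

\section{Preliminaries}\label{sec_pre}
\subsection{Multivariate Sobolev ellipsoid}
Let $\beta>0$, and put $a_i=i^{\beta}$ for even $i$ and $a_i=(i-1)^{\beta}$ for odd $i$.
The Sobolev ellipsoid associated with a $p \times p$ positive definite matrix $R$ is
\begin{align*}
	\Theta(\beta,R) := \Big\{ \theta \ \Big|\ \sum_{i=1}^{\infty} a_i^2 \theta_i^{\top} R^{-1} \theta_i \leq 1 \Big\}.
\end{align*}
We will only use that $(i-1)^{\beta} \leq a_i \leq i^{\beta}$.

\subsection{Blockwise Efron--Morris estimator}
For $X \in \mathbb{R}^{n \times p}$, let
\begin{align*}
	\hat{M}(X) := \begin{cases} X-(n-p-1) X (X^{\top}X)^{-1}, & n \geq p+2, \\ X, & n \leq p+1. \end{cases}
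\end{align*}
The first case is the estimator of Efron and Morris \cite{Efron}.

Put $N=\lfloor \varepsilon^{-2} \rfloor$ and $\rho=1/\log(1/\varepsilon)$, and let $J$ be the least $j$ with $\rho^{-1}(1+\rho)^j \geq \varepsilon^{-2}$.
The weakly geometric blocks are $B_j=\{ l_{j-1}+1,\dots,l_j \}$ for $j=1,\dots,J$, where $l_0=0$, $l_J=N$ and $l_j=\lfloor \rho^{-1}(1+\rho)^j \rfloor$ for $0<j<J$.
Since $l_1 \leq \rho^{-1}+1$ and $l_j \leq (1+\rho)(l_{j-1}+1)$ for $j \geq 2$, for small $\varepsilon$ we have
\begin{align}
	|B_j| \leq \rho\, l_{j-1}+\rho^{-1}+1, \qquad J=O(\log^2(1/\varepsilon)). \label{blocks}
\end{align}
Let $Y_j$ be the matrix with rows $y_i^{\top}$, $i \in B_j$.
The blockwise Efron--Morris estimator $\BEM$ estimates $(\theta_i)_{i \in B_j}$ by the rows of $\varepsilon \hat{M}(Y_j/\varepsilon)$, and it estimates $\theta_i$ by zero for $i>N$.

\subsection{James--Stein estimator}
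We recall the classical scalar oracle inequality \cite{Johnstone} with its proof.

\begin{lemma}\label{lem_js}
	Let $z \sim {\rm N}_d(\mu,I_d)$ with $d \geq 3$, and let $\hat{\mu}_{\rm JS}(z)=z-(d-2)z/\|z\|^2$.
	Then $\E \| \hat{\mu}_{\rm JS}(z)-\mu \|^2 \leq \E \| cz-\mu \|^2+2$ for every $c \in \mathbb{R}$.
\end{lemma}
\begin{proof}
	Put $k=d-2$ and $b=\|\mu\|^2$.
	The James--Stein risk is $d-k^2 \E \|z\|^{-2}$ \cite{James}.
	The law of $\|z\|^2$ is $\chi^2_{d+2K}$ with $K$ Poisson of mean $b/2$, so $\E \|z\|^{-2}=\E (k+2K)^{-1} \geq (k+b)^{-1}$ by Jensen's inequality.
	Hence the risk is at most
	\begin{align*}
		2+\frac{kb}{k+b} \leq 2+c^2 k+(1-c)^2 b \leq 2+\E \|cz-\mu\|^2. \tag*{\qedhere}
	\end{align*}
\end{proof}

\section{Sharp oracle inequality for Efron--Morris estimator}\label{sec_em}
Conditioning on all columns but one reduces the matrix problem to Lemma~\ref{lem_js}.

\begin{theorem}\label{th_oracle}
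	Let $X \in \mathbb{R}^{n \times p}$ have independent entries $X_{ij} \sim {\rm N}(M_{ij},1)$, and let $\hat{M}=\hat{M}(X)$.
	For every $M$ and every $C \in \mathbb{R}^{p \times p}$,
	\begin{align}
		\E [(\hat{M}-M)^{\top}(\hat{M}-M)] \preceq \E [(XC-M)^{\top}(XC-M)]+(p+1)I_p. \label{oracle}
	\end{align}
\end{theorem}
\begin{proof}
	If $n \leq p+1$, the left side is $nI_p$ and the claim is clear.
	Let $n \geq p+2$.
	Since $\hat{M}(XU)=\hat{M}(X)U$ for orthogonal $U$, replacing $(X,M,C)$ by $(XU,MU,U^{\top}CU)$ conjugates both sides of \eqref{oracle} by $U$.
	It is therefore enough to compare their $(1,1)$ entries.

	Let $x=Xe_1$ and $m=Me_1$ be the first columns, and condition on the other columns of $X$, which are independent of $x$.
	Let $\Pi$ be the projection onto their orthogonal complement, which almost surely has dimension $d=n-p+1$.
	In this subspace, $z=\Pi x$ is normal with mean $\mu=\Pi m$ and identity covariance.
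	The vector $z$ lies in the column space of $X$ and satisfies $X^{\top}z=\|z\|^2 e_1$, so $X(X^{\top}X)^{-1}e_1=z/\|z\|^2$.
	As $n-p-1=d-2$, we get the orthogonal decomposition
	\begin{align*}
		(\hat{M}-M)e_1 = (I_n-\Pi)(x-m)+(\hat{\mu}_{\rm JS}(z)-\mu).
	\end{align*}
	The first term has conditional mean square $p-1$.
	By Lemma~\ref{lem_js}, the conditional mean square of the second is at most $2$ plus that of $C_{11}z-\mu=\Pi(XC-M)e_1$.
	Since $\Pi$ does not increase norms, $\E \|(\hat{M}-M)e_1\|^2 \leq \E \|(XC-M)e_1\|^2+p+1$.
\end{proof}

Matsuda \cite[Theorem~3.1]{Matsuda} proved \eqref{oracle} with $2(p+1)$ in place of $p+1$ and conjectured the present form.
Equality holds at $M=O$, $C=O$, where the James--Stein risk is $2$.

\section{Minimax lower bound on multivariate Sobolev ellipsoid}\label{sec_lower}
\subsection{Pinsker weight}
For $R=Q$, both bounds are built from the function $C(t)=(I_p-t^{\beta}Q^{-1})_+$.
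We list the three properties that we use.
A function $C=C(t)$ from $[0,\infty)$ to the symmetric $p \times p$ matrices will be called a \emph{Pinsker weight} for $(\beta,Q,R)$ if:
\begin{itemize}
	\item[(i)] $C(0)=I_p$; on $(0,\infty)$, $C$ is continuous and $O \preceq C \prec I_p$; and for some $t_0>0$, $C(t)=O$ exactly when $t \geq t_0$;
	\item[(ii)] $(I_p-C)Q(I_p-C) \preceq t^{2\beta}R^{-1}$ for $t \geq 0$;
	\item[(iii)] $\tr(QC(I_p-C))=t^{2\beta}\tr(R^{-1}V)$ for $t>0$, where $V=V(t):=C(I_p-C)^{-1}$.
\end{itemize}
Given such a weight, define positive numbers $A$, $D$ and $T$ by
\begin{align}
	A=\int_0^{\infty} \tr(QC)\,{\rm d}t, \qquad D=\int_0^{\infty} \tr(QC(I_p-C))\,{\rm d}t, \qquad D\varepsilon^2 T^{2\beta+1}=1. \label{ADT}
\end{align}
By (i), both integrands are bounded, compactly supported and Riemann integrable.
We will show that the minimax risk is asymptotically $A\varepsilon^2 T$.

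\begin{lemma}\label{lem_weight}
	The function $C(t)=(I_p-t^{\beta}Q^{-1})_+$ is a Pinsker weight for $(\beta,Q,Q)$.
	It has $A\varepsilon^2 T=P(\beta,Q)\varepsilon^{4\beta/(2\beta+1)}$, where
	\begin{align*}
		P(\beta,Q):=(2\beta+1)^{1/(2\beta+1)} \left( \frac{\beta \tr(Q^{(\beta+1)/\beta})}{\beta+1} \right)^{2\beta/(2\beta+1)}.
	\end{align*}
\end{lemma}
\begin{proof}
	Property (i) is clear.
	For an eigenvalue $\lambda$ of $Q$, the eigenvalue $c=(1-t^{\beta}/\lambda)_+$ of $C$ satisfies $\lambda(1-c)^2 \leq t^{2\beta}/\lambda$, with equality if $c>0$.
	This is (ii), and multiplying by $c/(1-c)$ and summing over the eigenvalues gives (iii).
	The substitution $t=\lambda^{1/\beta}s$ yields $A=\frac{\beta}{\beta+1}\tr(Q^{(\beta+1)/\beta})$ and $D=A/(2\beta+1)$.
	Finally, $A\varepsilon^2T=AD^{-1/(2\beta+1)}\varepsilon^{4\beta/(2\beta+1)}$.
\end{proof}

\subsection{Lower bound}
The next lemma says that discarding an event of small prior probability removes only a small fraction of a Gaussian Bayes risk.
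With $Z \sim {\rm N}(0,1)$, put
\begin{align*}
	h(q):=\int_0^{\infty} \big( \Pr[Z^2>v]-q \big)_+\,{\rm d}v.
\end{align*}
By monotone convergence, $h(q) \to \E Z^2=1$ as $q \to 0$.

\begin{lemma}\label{lem_bayes}
	Let $\pi$ be a prior under which the $\theta_i$ are independent and Gaussian, and all but finitely many are zero.
	Let $\Sigma_i$ be the posterior covariance of $\theta_i$, which does not depend on $y$.
	For every measurable set $\Theta$ and every estimator $\hat{\theta}$,
	\begin{align*}
		\sup_{\theta \in \Theta} R_Q(\theta,\hat{\theta}) \geq h(\pi(\Theta^c)) \sum_i \tr(Q\Sigma_i).
	\end{align*}
\end{lemma}
\begin{proof}
	Work under the joint law of $(\theta,y)$, and fix $i$ and $u \in \mathbb{R}^p$.
	Given $y$, the error $\eta=u^{\top}(\hat{\theta}_i-\theta_i)$ is normal with variance $s^2=u^{\top}\Sigma_i u$.
	Among intervals of a given length, a normal law gives the most mass to the one centered at its mean.
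	So if $s>0$, then $\Pr[\eta^2>s^2v] \geq \Pr[Z^2>v]$ for all $v>0$, and
	\begin{align*}
		\E[\eta^2 1_{\{\theta \in \Theta\}}] = s^2 \int_0^{\infty} \Pr[\eta^2>s^2v,\ \theta \in \Theta]\,{\rm d}v \geq s^2 h(\pi(\Theta^c)).
	\end{align*}
	The resulting bound is trivial if $s=0$.
	Sum it over $i$ and over the columns $u$ of $Q^{1/2}$.
	The left sides add up to $\int_{\Theta} R_Q(\theta,\hat{\theta})\,{\rm d}\pi(\theta)$, which is at most the supremum.
\end{proof}

\begin{proposition}\label{prop_lower}
	For any Pinsker weight for $(\beta,Q,R)$,
	\begin{align*}
		\inf_{\hat{\theta}} \sup_{\theta \in \Theta(\beta,R)} R_Q(\theta,\hat{\theta}) \geq (A+o(1))\,\varepsilon^2T.
	\end{align*}
\end{proposition}
\begin{proof}
	Fix $\delta \in (0,1)$, and let $\pi$ be the prior with independent $\theta_i \sim {\rm N}_p(0,\delta\varepsilon^2V_i)$, where $V_i=V(i/T)$.
	Its posterior covariances are $\Sigma_i=\delta\varepsilon^2V_i(I_p+\delta V_i)^{-1} \succeq \delta\varepsilon^2C(i/T)$.
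	Since $T \to \infty$, convergence of Riemann sums gives $\sum_i \tr(Q\Sigma_i) \geq (\delta A+o(1))\varepsilon^2T$.

	By (iii) and \eqref{ADT}, the independent variables $W_i=i^{2\beta}\theta_i^{\top}R^{-1}\theta_i$ have means
	\begin{align*}
		w_i=\frac{\delta}{DT}\tr\big( QC(i/T)(I_p-C(i/T)) \big).
	\end{align*}
	Thus $\sum_i w_i \to \delta$ and $\max_i w_i \to 0$.
	Each $W_i$ is a nonnegative combination of independent $\chi^2_1$ variables, so its variance is at most $2w_i^2$.
	From $a_i \leq i^{\beta}$ and Chebyshev's inequality,
	\begin{align*}
		\pi(\Theta(\beta,R)^c) \leq \Pr\Big[ \sum_i W_i>1 \Big] \leq \frac{2\sum_i w_i^2}{(1-\sum_i w_i)^2} \to 0.
	\end{align*}
	Apply Lemma~\ref{lem_bayes}, and then let $\delta \to 1$.
\end{proof}

\section{Adaptive minimaxity under matching quadratic loss}\label{sec_upper}
We now compare $\BEM$ with a single blockwise linear estimator.

\begin{proposition}\label{prop_upper}
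	For any Pinsker weight for $(\beta,Q,R)$,
	\begin{align*}
		\sup_{\theta \in \Theta(\beta,R)} R_Q(\theta,\BEM) \leq (A+o(1))\,\varepsilon^2T.
	\end{align*}
\end{proposition}
\begin{proof}
	Put $B_{J+1}=\{N+1,N+2,\dots\}$ and $C_j=C(l_{j-1}/T)$ for $j=1,\dots,J+1$.
	Since $T$ is a constant multiple of $\varepsilon^{-2/(2\beta+1)}$, we have $N/T \to \infty$, so $C_{J+1}=O$ for small $\varepsilon$.
	Apply Theorem~\ref{th_oracle} to $Y_j/\varepsilon$ and $C_j$ for each $j \leq J$, and take the trace against $Q$.
	Adding the risk on $B_{J+1}$, we obtain
	\begin{align*}
		R_Q(\theta,\BEM) \leq \sum_{j=1}^{J+1}\sum_{i \in B_j} \theta_i^{\top}(I_p-C_j)Q(I_p-C_j)\theta_i+\varepsilon^2\sum_{j=1}^{J}|B_j|\tr(QC_j^2)+(p+1)J\varepsilon^2\tr Q.
	\end{align*}

	For $i \in B_j$ we have $l_{j-1}^{\beta} \leq a_i$, so (ii) gives $(I_p-C_j)Q(I_p-C_j) \preceq T^{-2\beta}a_i^2R^{-1}$.
	On $\Theta(\beta,R)$, the first term is therefore at most $T^{-2\beta}=D\varepsilon^2T$.

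	The second term is $\varepsilon^2T$ times the left Riemann sum, with nodes $l_j/T$, of the integral $\int_0^{\infty}\tr(QC^2)\,{\rm d}t=A-D$.
	By \eqref{blocks}, the cells that start in $[0,t_0]$ have length at most $\rho t_0+(\rho^{-1}+1)/T \to 0$.
	So this term is $(A-D+o(1))\varepsilon^2T$.

	The third term is $o(\varepsilon^2T)$ by \eqref{blocks}.
	The three bounds add up to the claim.
\end{proof}

This gives the main theorem of \cite{Matsuda}.

\begin{theorem}[Matsuda]\label{th_main}
	Let $\beta>0$ and let $Q$ be positive definite.
	Then, with the infimum ranging over all estimators,
	\begin{align*}
		\sup_{\theta \in \Theta(\beta,Q)} R_Q(\theta,\BEM) \sim \inf_{\hat{\theta}} \sup_{\theta \in \Theta(\beta,Q)} R_Q(\theta,\hat{\theta}) \sim P(\beta,Q)\,\varepsilon^{4\beta/(2\beta+1)}.
	\end{align*}
\end{theorem}
\begin{proof}
	Apply Propositions~\ref{prop_lower} and \ref{prop_upper} to the weight of Lemma~\ref{lem_weight}.
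\end{proof}

\section{Extension to general loss and ellipsoid}\label{sec_general}
This section is not needed for Theorem~\ref{th_main}.
To treat $R \neq Q$, it only remains to find a Pinsker weight.
We take it from a least favorable covariance matrix, a known device in linear minimax estimation \cite{Pilz,Juditsky,Pathak}.
The function minimized below is, up to sign and an additive constant, a Lagrangian for the variational problem of \cite{Pathak} at one frequency.

\begin{lemma}\label{lem_general}
	A Pinsker weight exists for every $\beta>0$ and all positive definite $Q$ and $R$.
\end{lemma}
\begin{proof}
	For $t>0$ and $V \succeq O$, put $G=(I_p+V)^{-1}$ and
	\begin{align*}
		F_t(V)=\tr(QG)+t^{2\beta}\tr(R^{-1}V).
	\end{align*}
	The gradient of $F_t$ is $\Gamma=t^{2\beta}R^{-1}-GQG$, and its second derivative in a symmetric direction $H \neq O$ is $2\|G^{1/2}HGQ^{1/2}\|_{\rm F}^2>0$.
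	So $F_t$ is strictly convex.
	It tends to infinity with $\|V\|_{\rm F}$, locally uniformly in $t$, and hence has a unique minimizer $V(t) \succeq O$, which is locally bounded in $t$.
	As $t' \to t$, every limit point of $V(t')$ minimizes $F_t$, so $V(t)$ is continuous.

	Let $C(t)=I_p-(I_p+V(t))^{-1}$ and $C(0)=I_p$, so that $V=C(I_p-C)^{-1}$ for $t>0$.
	Perturbing the minimizer in the directions $uu^{\top}$ gives $\Gamma \succeq O$, which is (ii).
	Rescaling it gives $\tr(\Gamma V)=0$, which is (iii) because $GVG=C(I_p-C)$.
	By convexity, $V(t)=O$ if and only if the gradient at $O$, namely $t^{2\beta}R^{-1}-Q$, is positive semidefinite.
	This gives (i).
\end{proof}

\begin{theorem}\label{th_general}
	Let $\beta>0$, let $Q$ and $R$ be positive definite, and define $A$ and $D$ by \eqref{ADT} with the weight of Lemma~\ref{lem_general}.
	Then
	\begin{align*}
		\sup_{\theta \in \Theta(\beta,R)} R_Q(\theta,\BEM) \sim \inf_{\hat{\theta}} \sup_{\theta \in \Theta(\beta,R)} R_Q(\theta,\hat{\theta}) \sim AD^{-1/(2\beta+1)}\,\varepsilon^{4\beta/(2\beta+1)}.
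	\end{align*}
\end{theorem}
\begin{proof}
	Apply Propositions~\ref{prop_lower} and \ref{prop_upper} to that weight.
\end{proof}

\section{Conclusion}\label{sec_concl}
We derived the adaptive minimaxity of the blockwise Efron--Morris estimator from the scalar James--Stein inequality, the unimodality of the normal density, Chebyshev's inequality and Riemann sums.
The proof also gives the sharp oracle inequality, and it shows that the estimator remains asymptotically minimax when $Q$ and $R$ do not commute.
In that case our constant is expressed through a convex minimization over $p \times p$ matrices, and we do not know whether it has a closed form.

\end{document}
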